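# A direct proof of a conjecture of Jacquet

Claude

*Autonomous unpublished manuscript*

## Introduction

Fix a number field $k$ with adele ring $\mathbb A$, and cuspidal automorphic representations $\pi_1,\pi_2,\pi_3$ of $GL_2(\mathbb A)$ whose central characters multiply to $1$. For a quaternion algebra $B$ over $k$, possibly $M_2(k)$, let $\pi_i^B$ be the Jacquet–Langlands transfer of $\pi_i$, or $0$ if there is none. For $f_i^B\in\pi_i^B$ put
$$I(f_1^B,f_2^B,f_3^B)=\int_{\mathbb A^\times B^\times(k)\backslash B^\times(\mathbb A)}f_1^B(b)f_2^B(b)f_3^B(b)\,db.\tag{0.1}$$
Write $L(s)=L(s,\pi_1\otimes\pi_2\otimes\pi_3)$ for the Langlands L-function. Jacquet conjectured the following.

**Theorem.** *$L(\frac12)\neq0$ if and only if (0.1) is nonzero for some $B$ and some $f_i^B\in\pi_i^B$.*

Harris and Kudla proved this for holomorphic newforms over $\mathbb Q$ in [3], and in general in [4]. Their plan, which is kept here, is to express the Eisenstein series in Garrett's integral by theta integrals and then to exchange the order of integration. To carry it out they use:

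- the regularized Siegel–Weil formula [10], extended to fields with complex places;
- the decomposition of the degenerate principal series of $Sp_6$, and the determination of the $O(4)$-coinvariants of the Weil representation, at real, complex and $p$-adic places;
- the work of Ikeda and Ramakrishnan on the bad local factors;
- Prasad's uniqueness theorem for trilinear forms, to pass from $GO(4)$ to $GSO(4)$.

The later work of Prasad and Schulze-Pillot [15] and of Ichino [6] rests on the same Siegel–Weil formula.

The proof below needs none of the results on this list. It has two main points. First, at the central point the degenerate principal series is realized in $L^2(\mathrm{Sym}_3)$, where the singular matrices form a null set. Parseval's formula therefore shows, at all places at once, that the Weil representation supplies enough sections (Lemma 3.1). Second, an induction on lattices at one unramified place lets us discard all triples of quaternions with singular Gram matrix (Proposition 3.3). The group $SO(4)$ acts freely on the remaining triples. The theta integral then converges and unfolds, term by term, to the Fourier expansion of the Eisenstein series. Only connected groups occur.

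Apart from textbook material, four results are quoted. They are stated below as (A) the unramified Siegel series, (B) the integral representation of Garrett, Piatetski-Shapiro and Rallis, (C) the Kim–Shahidi bound, and (D) Shimizu's theta lift for $GL_2$.

The intermediate statements are mostly weak forms of known theorems, and several of the devices have earlier sources. The convergence in §2 is due to Ikeda [7]. Lemma 3.2 could be deduced from Rallis's theorem on coinvariants [16]; its proof here adapts an argument of Nebe, Rains and Sloane on self-dual codes [13, §4]. Tan [19] changes the Schwartz function at one finite place to make a theta integral converge. Yuan, Zhang and Zhang [21] use nonsingular support to remove singular Fourier coefficients. The relation between nonsingular coefficients and orbital integrals goes back to Siegel, Weil and Rallis; see [11, §5.3].

## §1. The Eisenstein series and Garrett's integral

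Twisting the $\pi_i$ by $|\det|^{t_i}$ with $\sum t_i=0$ changes neither side of the theorem, so we take them to be unitary. Let $\psi$ be the standard character of $\mathbb A/k$. Call a place *good* if it is finite, odd and unramified over $\mathbb Q$. Vector spaces carry self-dual measures, and on $\mathrm{Sym}_3$ we put $\hat f(T)=\int f(b)\psi(-\operatorname{tr}Tb)\,db$.

Let $G=GSp_6$, with similitude character $\nu$, center $Z$ and Siegel parabolic $P$. Let $G_1=Sp_6$, and let $K_v\subset G_1(k_v)$ be the standard maximal compact subgroup. In $G$, and likewise in $GL_2$, write
$$m(a)=\begin{pmatrix}a&\\&{}^ta^{-1}\end{pmatrix},\quad n(b)=\begin{pmatrix}1&b\\&1\end{pmatrix},\quad d(\nu)=\begin{pmatrix}1&\\&\nu\end{pmatrix},\quad w=\begin{pmatrix}&1\\-1&\end{pmatrix}.$$
Let $I_v(s)$ be the space of smooth $K_v$-finite functions on $G(k_v)$ with
$$\Phi(d(\nu)n(b)m(a)g)=|\nu|^{-3s-3}|\det a|^{2s+2}\Phi(g).\tag{1.1}$$
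Let $I(s)$ be their restricted tensor product with respect to the functions $\Phi_v^0$ equal to $1$ on $K_v$. For $\Phi\in I(0)$, let $\Phi_s\in I(s)$ agree with $\Phi$ on $\prod K_v$. The series
$$E(g,s,\Phi)=\sum_{\gamma\in P(k)\backslash G(k)}\Phi_s(\gamma g)$$
converges for $\operatorname{Re}s>1$, continues meromorphically, and is holomorphic at $s=0$. Its value there is an automorphic form, and $\Phi\mapsto E(\cdot,0,\Phi)$ commutes with $G(\mathbb A_f)$ [12]. For $T\in\mathrm{Sym}_3(k)$, let $E_T(g,s,\Phi)$ be the coefficient of $\psi(\operatorname{tr}Tb)$ in the Fourier series of $b\mapsto E(n(b)g,s,\Phi)$. Put $\xi(s)=\zeta_k(2s+2)\zeta_k(4s+2)$.

**(A)** ([18, §§13, 14, 18].) *If $\det T\ne0$ and $\operatorname{Re}s>1$, then*
$$E_T(g,s,\Phi)=\int_{\mathrm{Sym}_3(\mathbb A)}\Phi_s(wn(b)g)\,\psi(-\operatorname{tr}Tb)\,db.$$
*At a good place where $\Phi_v=\Phi_v^0$, $g_v\in G(\mathcal O_v)$ and $T\in GL_3(\mathcal O_v)$, the local factor of this integral is $\xi_v(s)^{-1}$.*

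Let $\mathbf G\subset G$ be the group of triples in $GL_2^3$ with equal determinants. Put $\mathbf G_1=SL_2^3$, $[\mathbf G]=Z(\mathbb A)\mathbf G(k)\backslash\mathbf G(\mathbb A)$, and
$$U=\{(n(x_1),n(x_2),n(x_3)):x_1+x_2+x_3=0\}.$$
Choose $\delta\in Sp_6(\mathbb Z)$ whose last three rows are
$$(1,1,1,0,0,0),\qquad(0,0,0,-1,1,0),\qquad(0,0,0,-1,0,1).$$
The $\mathbf G$-orbit of $P\delta$ in $P\backslash G$ is open. Its stabilizer is $ZU\{t(y)\}$, where $t(y)$ is $\operatorname{diag}(y,1)$ in each factor.

Throughout, $F=f_1\otimes f_2\otimes f_3$ with $f_i\in\pi_i$ factorizable. Its $\psi$-Whittaker function is $\prod_vW_v$, where $W_v=W_{1,v}\otimes W_{2,v}\otimes W_{3,v}$. Define
$$Z_v(s,W_v,\Phi_v)=\int_{Z(k_v)U(k_v)\backslash\mathbf G(k_v)}\Phi_{v,s}(\delta g)W_v(g)\,dg.$$

**(B)** ([2], [14, Theorems 2.1 and 3.1].) *Let $\Phi=\otimes\Phi_v$. Let $S$ be a finite set of places outside which $v$ is good, $\Phi_v=\Phi_v^0$, and $W_v$ is spherical with $W_v(1)=1$. For $\operatorname{Re}s$ large and suitably normalized Haar measures,*
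$$\int_{[\mathbf G]}E(g,s,\Phi)F(g)\,dg=\frac{L^S(s+\frac12)}{\xi^S(s)}\prod_{v\in S}Z_v(s,W_v,\Phi_v).\tag{1.2}$$

## §2. The local integrals at the center

**(C)** ([9]; see also [1].) *At every place, $\pi_{i,v}$ is tempered or is a complementary series $\pi(\chi|\cdot|^t,\chi|\cdot|^{-t})$ with $\chi$ unitary and $0<t\le\frac5{34}$.*

Fix $\alpha$ with $\frac5{34}<\alpha<\frac16$. By (C), every local factor of $L(s)$ is finite and nonzero at $s=\frac12$. By (C) and the asymptotics of Whittaker functions [8],
$$W_{i,v}(\operatorname{diag}(y,1)\kappa)\ll|y|^{\frac12-\alpha}(1+|y|)^{-M}\tag{2.1}$$
for every $M$, uniformly for $\kappa$ in a compact set.

**Proposition 2.1.** *(i) $Z_v(s,W_v,\Phi_v)$ converges absolutely and is holomorphic for $\operatorname{Re}s>3\alpha-\frac12$, in particular near $s=0$.*

*(ii) If $W_v(1)\ne0$, then $Z_v(0,W_v,\Phi_v)\neq0$ for some $\Phi_v\in I_v(0)$.*

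*Proof.* (i) The group $Z(k_v)\mathbf G_1(k_v)$ has finite index in $\mathbf G(k_v)$. By the Iwasawa decomposition we may therefore integrate over $g=g'\kappa$, with $\kappa$ in a compact set and
$$g'=(n(x)m(a_1),m(a_2),m(a_3)).$$
Put $p=|a_1a_2a_3|$, $A=\max|a_i|$ and $\sigma=\operatorname{Re}s$. The measure is $p^{-2}dx\,d^\times a\,d\kappa$. Up to sign, the nonzero maximal minors of the last three rows of $\delta g'$ are $x/(a_1a_2a_3)$ and the $a_ia_j/(a_1a_2a_3)$. So (1.1) gives
$$\Phi_{v,s}(\delta g)\ll\sup_{K_v}|\Phi_v|\cdot p^{2\sigma+2}\max(|x|,A^2)^{-2\sigma-2}.$$
The integral of the last factor over $x$ is $\ll A^{-4\sigma-2}\le p^{-(4\sigma+2)/3}$. By (2.1), the whole integral is bounded by a constant times
$$\sup_{K_v}|\Phi_v|\cdot\Big(\int_{k_v^\times}|a|^{\frac{2\sigma+1}3-2\alpha}(1+|a|)^{-M}d^\times a\Big)^3,$$
locally uniformly in $s$. This is finite in the stated range.

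(ii) Suppose that $Z_v(0,W_v,\cdot)$ vanishes on $I_v(0)$. By the last estimate it vanishes on all continuous functions satisfying (1.1) with $s=0$. Integrating first over the $t(y)$, we find that it is the integral of $\Phi_v(\delta g)$, over the open orbit, against the continuous function
$$\ell(g)=\int_{k_v^\times}W_v(t(y)g)\,|y|^{-1}d^\times y.$$
Hence $\ell=0$. But $x\mapsto\ell(n(x),1,1)$ is the Fourier transform of $W_v(t(y))|y|^{-2}$, which is integrable by (2.1) and nonzero near $y=1$. This is a contradiction. ∎

Choosing the data in (1.2) as in (ii) shows that $L^S(s)$ is holomorphic at $\frac12$. We obtain:

**Corollary 2.2.** *Formula (1.2) holds at $s=0$, with every factor finite and $\xi^S(0)\ne0$. Moreover, $L^S(\frac12)\ne0$ if and only if $L(\frac12)\neq0$.*

## §3. The Weil representation and nonsingular triples

In this section $v$ is fixed and $B$ is a quaternion algebra over $k_v$. Let $V$ be $B$ with its reduced norm $Q$, and put $(x,y)=Q(x+y)-Q(x)-Q(y)$. For $x\in V^n$, let $Q(x)=\frac12((x_i,x_j))$ be the Gram matrix. The group $H=(B^\times\times B^\times)/\mathbb G_m=GSO(V)$ acts by $x\mapsto b_1xb_2^{-1}$. Its similitude character $\nu$ has kernel $H_1=SO(V)$.

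For $n=1$ or $3$, the Weil representation of $Sp_{2n}(k_v)$ on the Schwartz space $S(V^n)$ is given by
$$\omega(m(a))\varphi(x)=|\det a|^2\varphi(xa),\qquad\omega(n(b))\varphi(x)=\psi(\operatorname{tr}bQ(x))\varphi(x),$$
$$\omega(w)\varphi(x)=\epsilon_v\int_{V^n}\varphi(y)\,\psi\Big(\sum_i(x_i,y_i)\Big)dy.$$
Here $\epsilon_v=1$ if $B$ is split and $\epsilon_v=-1$ otherwise. It extends in the usual way to the group $R$ of pairs $(g,h)\in GSp_{2n}\times H$ with $\nu(g)=\nu(h)=\nu$:
$$\omega(g,h)\varphi(x)=|\nu|^{-n}\big(\omega(d(\nu)^{-1}g)\varphi\big)(h^{-1}x).\tag{3.1}$$
For finite $v$ put $S_0(V^n)=S(V^n)$. For infinite $v$ let $S_0(V^n)$ be the dense subspace of polynomials times the standard Gaussian.

Now take $n=3$. The function
$$[\varphi](g)=|\nu(g)|^{-3}\big(\omega(d(\nu(g))^{-1}g)\varphi\big)(0)$$
satisfies (1.1) with $s=0$, and lies in $I_v(0)$ if $\varphi\in S_0(V^3)$. For $(g,h)\in R(k_v)$ we have
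$$[\varphi](g'g)=[\omega(g,h)\varphi](g').\tag{3.2}$$

We recall a fact about quadratic forms, valid over any field of characteristic not $2$. If $T\in\mathrm{Sym}_3$ is nonsingular, diagonalizing it shows that $T\perp\langle\det T\rangle$ is a scalar multiple of the norm form of a quaternion algebra $B_T$. The equation $Q(x)=T$ is solvable in $V^3$ exactly when $V\simeq T\perp\langle\det T\rangle$. In that case $B\simeq B_T$, and by Witt's theorem $H_1$ acts simply transitively on the solutions.

Let $\Omega=\{x\in V^3:\det Q(x)\neq0\}$. Its complement has measure zero, and $Q:\Omega\to\mathrm{Sym}_3$ is a submersion. The push-forward of $\varphi\,dx$ under $Q$ therefore has the integrable density
$$D(T,\varphi)=\int_{Q(x)=T}\varphi(x)\,\frac{dx}{dT}\qquad(\det T\neq0).$$
This is continuous on the nonsingular matrices, since $D({}^taTa,\varphi)=D(T,\varphi(\cdot\,a))$. As $[\varphi](wn(b))=\epsilon_v\int\varphi(x)\psi(\operatorname{tr}bQ(x))\,dx$, Fourier inversion gives
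$$\big(b\mapsto[\varphi](wn(b))\big)^\wedge=\epsilon_vD(\cdot,\varphi)\tag{3.3}$$
as tempered distributions. Finally, for continuous $\Phi,\Phi'$ satisfying (1.1) with $s=0$, integration over the big cell gives
$$\langle\Phi,\Phi'\rangle:=\int_{K_v}\Phi\overline{\Phi'}=c_v\int_{\mathrm{Sym}_3(k_v)}\Phi(wn(b))\overline{\Phi'(wn(b))}\,db,\qquad c_v>0.\tag{3.4}$$

**Lemma 3.1.** *As $B$ runs over the quaternion algebras over $k_v$ and $\varphi$ over $S_0(V^3)$, the functions $[\varphi]$ and their right translates by $d(-1)$ span $I_v(0)$.*

*Proof.* The span is $K_v$-stable, and $K_v$-types have finite multiplicity in $I_v(0)$. So it suffices to show that any $\Phi\in I_v(0)$ orthogonal to the span is zero. By density, the orthogonality persists for all Schwartz functions $\varphi$.

Put $f(b)=\Phi(wn(b))$, an $L^2$ function. Translation by $d(-1)$ replaces $b$ by $-b$. By (3.3), (3.4) and Parseval's formula, $\hat f$ is orthogonal to all the functions $D(\pm T,\varphi)$. Since $Q$ is a submersion on $\Omega$, these include all test functions on the open sets $\pm Q(\Omega)$. Up to sign, every element of $k_v^\times$ is a reduced norm from $B_T$, so these sets cover the nonsingular matrices as $B$ varies. Thus $\hat f=0$ almost everywhere, and $\Phi=0$. ∎

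For the rest of this section $v$ is good, with ring of integers $\mathcal O$ and uniformizer $\varpi$, and $B=M_2(k_v)$. The lattice $\Lambda_0=M_2(\mathcal O)$ is self-dual. The characteristic function $\varphi^0$ of $\Lambda_0^3$ is fixed by $K_v$, and $[\varphi^0]=\Phi_v^0$. If $T\in GL_3(\mathcal O)$ is symmetric, Hensel's lemma and Witt's theorem over the residue field $\mathbb F_q$ give
$$D(T,\varphi^0)=q^{-6}\,\#SO_4^+(\mathbb F_q)=(1-q^{-2})^2=\xi_v(0)^{-1}.\tag{3.5}$$
A lattice $\Lambda\subset V$ is *integral* if $Q(\Lambda)\subset\mathcal O$, or equivalently if it lies in its dual $\Lambda^*$. For a linear form $\mu$ on $S(V^3)$, we write $\mu(X)$ for its value on the characteristic function of $X$.

**Lemma 3.2.** *If $\mu$ is invariant under $K_v$ and $H_1(k_v)$, and $\mu(\Lambda_0^3)=0$, then $\mu(\Lambda^3)=0$ for every integral lattice $\Lambda$.*

*Proof.* We use induction on $[\Lambda^*:\Lambda]$. The self-dual lattices form one $H_1(k_v)$-orbit, so we may assume $\Lambda\ne\Lambda^*$. Then $\operatorname{vol}\Lambda<1$. The Fourier transform in the first variable is the action of an element of $K_v$, so
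$$\mu(\Lambda^3)=\operatorname{vol}\Lambda\sum_{y\in\Lambda^*/\Lambda}\mu(X_y),\qquad X_y=(y+\Lambda)\times\Lambda\times\Lambda.$$
Invariance under $n(\operatorname{diag}(b,0,0))$, $b\in\mathcal O$, gives $\mu(X_y)=0$ unless $Q(y)\in\mathcal O$.

Suppose that $Q(y)\in\mathcal O$ and $y\notin\Lambda$. The lattices $\Lambda'=\Lambda+\mathcal Oy$ and $\Lambda''=\Lambda+\varpi\mathcal Oy$ are integral. The group $GL_3(\mathcal O)$ acts transitively on the triples that generate the cyclic module $\Lambda'/\Lambda$. Hence $\Lambda'^3\smallsetminus\Lambda''^3$ is a disjoint union of $N_y\geq1$ translates of $X_y$ under $GL_3(\mathcal O)$, and
$$N_y\,\mu(X_y)=\mu(\Lambda'^3)-\mu(\Lambda''^3).$$
By induction, the right side is $-\mu(\Lambda^3)$ if $\Lambda''=\Lambda$, and $0$ otherwise.

Summing over $y$ gives $\mu(\Lambda^3)=\operatorname{vol}\Lambda\cdot(1-r)\mu(\Lambda^3)$ for some $r\ge0$. Since $\operatorname{vol}\Lambda\cdot(1-r)<1$, it follows that $\mu(\Lambda^3)=0$. ∎

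**Proposition 3.3.** *There is a linear combination $\varphi^\natural$ of $K_v$-translates of a function in $C_c^\infty(\Omega)$ such that $\lambda(\varphi^\natural)=\lambda(\varphi^0)$ for every $H_1(k_v)$-invariant linear form $\lambda$ on $S(V^3)$. In particular, $[\varphi^\natural]=[\varphi^0]$.*

*Proof.* Let $\varphi^1$ be the characteristic function of $\{x\in\Lambda_0^3:\det Q(x)\in\mathcal O^\times\}$, and let $e$ be the operator of averaging over $K_v$. By (3.3), (3.4) and Parseval's formula,
$$c:=(e\varphi^1)(0)=\langle[\varphi^1],[\varphi^0]\rangle=c_v\int D(T,\varphi^1)D(T,\varphi^0)\,dT>0.$$
Put $\varphi^\natural=c^{-1}e\varphi^1$.

For $x\in\Lambda_0^3$, the value $\varphi^1(x)$ depends only on the subspace of $\Lambda_0/\varpi\Lambda_0$ spanned by the $x_i$. By Möbius inversion over these subspaces, $\varphi^1$ is a linear combination of characteristic functions of sets $\Lambda^3$ with $\varpi\Lambda_0\subset\Lambda\subset\Lambda_0$. Lemma 3.2 applies to
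$$\mu(\varphi)=\lambda(e\varphi)-\lambda(\varphi^0)\,(e\varphi)(0)$$
and gives $\mu(\varphi^1)=0$, which is the first assertion. For the second, take $\lambda(\varphi)=[\varphi](g)$. ∎

## §4. The Siegel–Weil formula for regular functions

Let $(B_v)$ be a family of local quaternion algebras with $B_v=M_2(k_v)$ for almost all $v$. It is *coherent* if it consists of the localizations of a quaternion algebra $B$ over $k$. In either case, restricted products define groups $H(\mathbb A)$ and $R(\mathbb A)$ and a representation $\omega$. Since $\nu(H(\mathbb A))$ contains every idele that is positive at the real places,
$$\mathbb A^\times=k^\times\,\nu(H(\mathbb A)).\tag{4.1}$$

We consider Schwartz functions $\varphi=\otimes\varphi_v$ with $\varphi_v=\varphi_v^0$ for almost all $v$. Call $\varphi$ *regular* if, at some finite place $u$, the function $\varphi_u$ is a sum of $G_1(k_u)$-translates of functions in $C_c^\infty(\Omega_u)$. By (3.1), $R(\mathbb A)$ preserves regularity. Since $G_1(k)$ is dense in $G_1(k_u)$ and stabilizers in $G_1(k_u)$ are open, the translating elements can be taken in $G_1(k)$.

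In the coherent case, the theta series
$$\theta(g,h;\varphi)=\sum_{x\in V(k)^3}\omega(g,h)\varphi(x)$$
is left invariant under $R(k)$. Put $[H_1]=H_1(k)\backslash H_1(\mathbb A)$, with its Tamagawa measure, and $[\mathbf G_1]=\mathbf G_1(k)\backslash\mathbf G_1(\mathbb A)$.

**Lemma 4.1.** *Suppose that the family is coherent.*

*(i) If $\varphi_u\in C_c^\infty(\Omega_u)$ at some finite place $u$, there is an $N$ such that*
$$\sum_{x\in V(k)^3}|\omega(g)\varphi(h^{-1}x)|\ll\|g\|^N\qquad(g\in G_1(k_\infty),\ h\in H_1(\mathbb A)).$$

*(ii) If $\varphi$ is regular and $F'$ is rapidly decreasing on $[\mathbf G_1]$, then $\theta(g,h;\varphi)F'(g)$ is integrable on $[\mathbf G_1]\times[H_1]$.*

*Proof.* (i) By reduction theory we may take $h=t\kappa$ with $\kappa$ in a compact set. Here $t=1$ if $B$ is a division algebra. If $B=M_2(k)$, then
$$t=\big(\operatorname{diag}(t_1,t_1^{-1}),\operatorname{diag}(t_2,t_2^{-1})\big)$$
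with real $t_1,t_2\geq1$, embedded diagonally at the infinite places. The $x$ that contribute have nonsingular Gram matrix and lie in a fixed lattice of $V(k_\infty)^3$. We claim that they satisfy $\|t^{-1}x\|^2\gg\|x\|$.

This is clear if $t=1$. In the split case, $t^{-1}$ multiplies the lower left entry of a matrix by $t_1t_2$, and every entry by at least $(t_1t_2)^{-1}$. The upper triangular matrices form a degenerate three-dimensional subspace of $V$, so some $x_i$ has a nonzero lower left entry. Thus $\|t^{-1}x\|\gg t_1t_2$ and $\|t^{-1}x\|\geq(t_1t_2)^{-1}\|x\|$. Multiplying these inequalities proves the claim.

The sum is therefore bounded, uniformly in $h$, by a Schwartz seminorm of $\omega(g)\varphi_\infty$. Such a seminorm grows polynomially in $g$.

(ii) For $\gamma\in G_1(k)$ we have $\theta(g,h;\omega(\gamma)\varphi)=\theta(\gamma^{-1}g\gamma,h;\varphi)$. So (i) gives $\theta(g,h;\varphi)\ll\|g\|^N$ for regular $\varphi$ and $g\in G_1(k_\infty)$. The finite part of a Siegel set in $\mathbf G_1(\mathbb A)$ is compact, and so moves $\varphi$ through finitely many regular functions. The assertion follows. ∎

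When every $\varphi_v$ lies in $S_0$, write $E(g,\varphi)=E(g,0,\otimes[\varphi_v])$, and similarly $E_T(g,\varphi)$.

**Theorem 4.2.** *Let such a $\varphi$ be regular. If the family is not coherent, then $E(\cdot,\varphi)=0$. If it is coherent, then*
$$E(g,\varphi)=\int_{[H_1]}\theta(g,h_1h;\varphi)\,dh_1\qquad((g,h)\in R(\mathbb A)).\tag{4.2}$$

*Proof.* By (4.1), it suffices in both cases to compute $E(g,\varphi)$ for $(g,h)\in R(\mathbb A)$. Put $\varphi'=\omega(g,h)\varphi$, which is regular. The assertions are linear in $\varphi_u$, and are unchanged when $g$ is replaced by $\gamma g$ with $\gamma\in G_1(k)$. We may therefore assume that $\varphi_u'\in C_c^\infty(\Omega_u)$. We now compute the terms of $E(g,\varphi)=\sum_TE_T(g,\varphi)$.

*Singular $T$.* With all other data fixed, $E_T(g,\varphi)$ is a linear form in $\varphi_u'\in S(V_u^3)$. By equivariance under $G(k_u)$, multiplying $\varphi'_u$ by $\psi_u(\operatorname{tr}bQ(x))$ multiplies its value by $\psi_u(\operatorname{tr}bT)$. The form is thus supported on $\{Q(x)=T\}$. This set misses $\Omega_u$, so $E_T(g,\varphi)=0$.

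*Nonsingular $T$.* Choose a finite set $S$ outside which the conditions in (A) hold and $\varphi_v'=\varphi_v^0$. Put $\Phi=\otimes[\varphi_v]$ and
$$f_s(b)=\prod_{v\in S}\Phi_{v,s}(wn(b_v)g_v),\qquad b\in\mathrm{Sym}_3(k_S).$$
For $\operatorname{Re}s>1$ and $a\in GL_3(k_S)$, (A) and a change of variable give
$$\xi^S(s)\,|\det a|^{2s-2}E_T(m(a)g,s,\Phi)=\hat f_s({}^taTa).\tag{4.3}$$
The functions $f_s$ are holomorphic in $s\in\mathbb C$ and have polynomial growth, locally uniformly in $s$. So $\hat f_s$ is an entire family of distributions, and so is its pullback under the submersion $a\mapsto{}^taTa$. Hence (4.3) continues to $s=0$ as an identity of distributions in $a$.

By (3.2) and (3.3), $\hat f_0=\prod_{v\in S}\epsilon_vD(\cdot,\varphi_v')$. Both sides of (4.3) at $s=0$ are therefore continuous in $a$, and we may put $a=1$. Using (3.5), we obtain
$$E_T(g,\varphi)=\prod_v\epsilon_vD(T,\varphi_v').\tag{4.4}$$

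If (4.4) is nonzero, then every $V_v$ represents $T$. Then $B_v\simeq B_T\otimes k_v$ for all $v$, and the family is coherent. This proves the first assertion.

In the coherent case $\prod\epsilon_v=1$. By the Hasse–Minkowski theorem, (4.4) vanishes unless $T=Q(x_T)$ for some $x_T\in V(k)^3$. The map $h_1\mapsto h_1^{-1}x_T$ then identifies $H_1$ with the fiber over $T$, and $dx/dT$ with an invariant differential form defined over $k$. By the definition of the Tamagawa measure,
$$E(g,\varphi)=\sum_T\int_{H_1(\mathbb A)}\varphi'(h_1^{-1}x_T)\,dh_1.$$
The $x_T$ represent the orbits of $H_1(k)$ on $\Omega(k)$. These orbits are free, and only points of $\Omega(k)$ contribute to the theta series. So the last sum is the unfolding of the right side of (4.2), which Lemma 4.1(i) justifies. ∎

## §5. Proof of the theorem

Let $B$ be a quaternion algebra over $k$. For $f\in\pi_i$ and $\phi\in S_0(V(\mathbb A))=\otimes'_v S_0(V_v)$, use the theta series with $n=1$ to define
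$$\theta(f,\phi)(h)=\int_{SL_2(k)\backslash SL_2(\mathbb A)}\theta(g_1g,h;\phi)f(g_1g)\,dg_1,\qquad\det g=\nu(h).$$

**(D)** (Shimizu [17], see also [20]; this formulation, which includes $B=M_2(k)$, is recalled in [5, Theorem 2.8].) *As functions of $h=(b_1,b_2)$, the $\theta(f,\phi)$ span the same space as the products $f'(b_1)\overline{f''(b_2)}$ with $f',f''\in\pi_i^B$. In particular, they vanish if $\pi_i^B=0$.*

The quotient $[H]=\mathbb A^\times H(k)\backslash H(\mathbb A)$ is the product of two copies of the domain in (0.1). Give $[H]$, $[\mathbf G]$ and $[\mathbf G_1]$ volume $1$. For $\varphi\in S_0(V(\mathbb A)^3)$ put
$$\theta(F,\varphi)(h)=\int_{[\mathbf G_1]}\theta(g_1g,h;\varphi)F(g_1g)\,dg_1,\qquad J(F,\varphi)=\int_{[H]}\theta(F,\varphi)(h)\,dh,$$
where $g\in\mathbf G(\mathbb A)$ and $\nu(g)=\nu(h)$.

Every $\varphi$ is a finite sum of products $\phi_1\otimes\phi_2\otimes\phi_3$, and for such a product $\theta(F,\varphi)=\prod_i\theta(f_i,\phi_i)$. By (D), the $\theta(F,\varphi)$ span the same space as the bounded functions $\prod_if_i'(b_1)\overline{f_i''(b_2)}$. The integral of such a function over $[H]$ is $I(f_1',f_2',f_3')\overline{I(f_1'',f_2'',f_3'')}$. Thus $J$ converges, and
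$$J\not\equiv0\quad\Longleftrightarrow\quad I\not\equiv0\ \text{ on }\ \pi_1^B\otimes\pi_2^B\otimes\pi_3^B.\tag{5.1}$$
The action of $H_1(\mathbb A_f)$ on $\varphi$ translates $\theta(F,\varphi)$ on the right, so $J(F,\cdot)$ is $H_1(\mathbb A_f)$-invariant.

**Proposition 5.1.** *Let $(B_v)$ be a family as in §4, and let $\varphi=\otimes\varphi_v$ with all $\varphi_v\in S_0$. Let $S$ be as in (B) for $F$ and $\Phi=\otimes[\varphi_v]$. Then*
$$\frac{L^S(\frac12)}{\zeta_k^S(2)^2}\prod_{v\in S}Z_v(0,W_v,[\varphi_v])=\begin{cases}\operatorname{vol}[H_1]\cdot J(F,\varphi)&\text{if the family is coherent,}\\0&\text{otherwise.}\end{cases}\tag{5.2}$$

*Proof.* By Corollary 2.2, the left side is $\int_{[\mathbf G]}E(g,\varphi)F(g)\,dg$. Choose a good place $u$ with $\varphi_u=\varphi_u^0$, and replace $\varphi_u$ by $\varphi_u^\natural$. By Proposition 3.3 this changes neither $E(\cdot,\varphi)$ nor, in the coherent case, $J(F,\varphi)$. So we may assume that $\varphi$ is regular. Theorem 4.2 now settles the incoherent case.

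In the coherent case, give the compact group $C=\mathbb A^\times/k^\times\mathbb A^{\times2}$ volume $1$. By (4.1), each $c\in C$ is represented by the similitude factor of a pair $(g_c,h_c)\in R(\mathbb A)$ with $g_c\in\mathbf G(\mathbb A)$. The average of a function on $[\mathbf G]$ over $[\mathbf G_1]g_c$ depends only on $c$. So does the average of a function on $[H]$ over $[H_1]h_c$, by the norm theorem $\nu(H(k))=k^\times\cap\nu(H(\mathbb A))$. Averaging further over $C$ gives invariant probability measures on $[\mathbf G]$ and $[H]$, which must be the given ones. Theorem 4.2 therefore yields
$$\begin{aligned}\int_{[\mathbf G]}E(g,\varphi)F(g)\,dg&=\int_C\int_{[\mathbf G_1]}\int_{[H_1]}\theta(g_1g_c,h_1h_c;\varphi)F(g_1g_c)\,dh_1\,dg_1\,dc\\&=\int_C\int_{[H_1]}\theta(F,\varphi)(h_1h_c)\,dh_1\,dc\\&=\operatorname{vol}[H_1]\cdot J(F,\varphi).\end{aligned}$$
For each $c$, the exchange of the inner integrals is justified by Lemma 4.1(ii), applied to $\omega(g_c,h_c)\varphi$. ∎

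*Proof of the theorem.* Suppose that (0.1) is nonzero for some $B$ and some $f_i^B$. By (5.1), $J(F,\varphi)\neq0$ for some factorizable $F$ and $\varphi$. Then (5.2) gives $L^S(\frac12)\ne0$, and so $L(\frac12)\ne0$.

Conversely, suppose that $L(\frac12)\neq0$. Choose $F$ with $W_v(1)\ne0$ for all $v$. Choose a finite set $S$ outside which $v$ is good and $W_v$ is spherical with $W_v(1)=1$. For $v\notin S$ take $B_v=M_2(k_v)$ and $\varphi_v=\varphi_v^0$.

For $v\in S$, Proposition 2.1(ii) and Lemma 3.1 provide $B_v$ and $\varphi_v\in S_0$ such that $Z_v(0,W_v,\cdot)$ is nonzero on $[\varphi_v]$ or on its translate by $d(-1)$. In the second case we replace $W_v$, and with it $F$, by its translate under $d(-1)\in\mathbf G(k_v)$. A change of variable then gives $Z_v(0,W_v,[\varphi_v])\neq0$ in both cases.

The left side of (5.2) is now nonzero. Hence the family $(B_v)$ comes from a quaternion algebra $B$ over $k$, and $J(F,\varphi)\ne0$. By (5.1), the period (0.1) is nonzero for some $f_i^B\in\pi_i^B$. ∎
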